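\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mh}{\widehat{\mathcal{M}}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Lekili's isomorphism\\ for broken fibrations over the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
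\maketitle

\begin{abstract}
Lekili proved that the Heegaard Floer homology of a broken fibration, in the
extremal spin$^c$ structures, can be computed on a fibre of maximal genus. We
give a short proof. Modulo a fixed power of the Novikov variable, winding the
Heegaard diagram reduces the theorem to a cancellation of hexagons and a single
neck stretch. Bubbles are excluded by twisting the almost complex structure
with a closed 1--form.
\end{abstract}

\section{Introduction}

In this paper we reprove the main theorem of Lekili's paper \cite{Lek}, which
identifies two Floer theories attached to a circle-valued Morse function on a
3--manifold. One is the Heegaard Floer homology of Ozsv\'ath and Szab\'o. The
other is Lekili's variant $QFH'$ of Perutz's quilted Floer homology. We begin
with the setting.

\begin{definition}
Let $Y$ be a closed, connected, oriented 3--manifold. A broken fibration on $Y$
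is a Morse function $f:Y\to S^1$ without local extrema.
\end{definition}

As in \cite{Lek}, the fibres are connected, and their genus falls monotonically
along both semicircles from a fibre $\Sigma$ of genus $g$ to a fibre $R$ of
genus $k\geq1$. Put $m=g-k$ and fix a section $\gamma$ of $f$. Let $\cS(Y|R)$
be the set of spin$^c$ structures with $\langle c_1(\s),[R]\rangle=2-2k$.

\begin{definition}
The Novikov field $\Lambda$ consists of the series $\sum_{r\in\R}a_rt^r$,
$a_r\in\Z_2$, with only finitely many non-zero terms below any given exponent.
\end{definition}

\begin{theorem}[Lekili]\label{main}
Let $\eta$ be a closed 2--form Poincar\'e dual to $\gamma$. For every
$\s\in\cS(Y|R)$,
\[ QFH'(Y,f,\s;\Lambda)\cong HF^+(Y,\eta,\s)\cong HF^-(Y,\eta,\s), \]
and $U$ acts as zero on the last two groups.
\end{theorem}

\begin{corollary}[Lekili]\label{untwisted}
If $k>1$ and $\s\in\cS(Y|R)$, then $QFH'(Y,f,\s;\Z_2)\cong HF^+(Y,\s;\Z_2)$.
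\end{corollary}

The proof in \cite{Lek} degenerates holomorphic curves along Reeb chords to
find which domains can contribute, and degenerates the surface further to
control their boundaries. It then computes the Floer homology of $T^3$, of
torus bundles and of general surface bundles, feeds the answer into a spectral
sequence, and ends with a gluing argument. Baldwin and Sivek \cite{BS} later
replaced the curve analysis by winding, in the special case of a closure of
large genus of a sutured manifold. The comparison there is with the sutured
complex, which counts no curves crossing the base point. For a general broken
fibration such curves cannot be ignored.

We keep Lekili's Heegaard diagram, his distinguished generator and his final
gluing, and we take from Baldwin and Sivek the idea that winding can replace
analysis. The argument is shortened in three ways.
\begin{itemize}
\item We work modulo $t^N$ and wind $N$ times. One inequality then gives both
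admissibility and the shape of every relevant domain (Lemma~\ref{domains}).
\item The unwanted generators cancel through a unitriangular matrix
(Proposition~\ref{cancel}). No Floer homology of a fibred manifold is computed
and no spectral sequence is needed.
\item An explicit twist of the almost complex structure excludes all bubbles by
the maximum principle (Lemma~\ref{max}). The same lemma controls the one neck
stretch that remains.
\end{itemize}
A dimension count as $N\to\infty$ then gives $HF^+$ and $HF^-$ together, for all
$k\geq1$.

The definition of $QFH'$ requires an auxiliary almost complex structure for
which $\Sigma$ does not bubble off. Lekili selects one by generic perturbation
and pinching. We use the twisted structures instead, and prove the theorem for
those. Section~\ref{discussion} identifies the step that depends on this choice.

Section~\ref{diagram} contains the combinatorial half of the proof and
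Section~\ref{iso} the analytic half. First we recall the two theories.

\subsection{Perturbed Heegaard Floer homology}\label{perturbed}

We use the cylindrical formulation \cite{Lip}. Take a Heegaard diagram for $Y$
with base points $z,w$ representing the knot $\gamma$. A domain $D$ from $\x$ to
$\y$ has index $\mu(D)=e(D)+n_\x(D)+n_\y(D)$, where $e$ is the Euler measure. A
domain is \emph{periodic} if its boundary is a sum of whole curves. For a
periodic domain $P$ with $n_z(P)=0$ we have \cite{OS2,Lip}
\begin{equation}\label{chern}
\langle c_1(\s_z(\x)),[P]\rangle=e(P)+2n_\x(P).
\end{equation}

Call the diagram \emph{admissible} if no non-zero periodic domain $P\geq0$ has
$n_z(P)=n_w(P)=0$. Then only finitely many non-negative domains have given ends
and given $n_z,n_w$. The generators with $\s_z(\x)=\s$ span a free complex $C$
over $\Z_2[[U,t]]$, with
\[ \partial\x=\sum_{\y}\ \sum_{\mu(D)=1}\#\Mh(D)\,U^{n_z(D)}t^{n_w(D)}\,\y . \]
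Its homotopy type does not depend on the almost complex structure, and is
preserved by isotopies between admissible diagrams that miss $z$ and $w$
\cite{OS1,Lip}. The complex $CF^+$ is spanned over $\Z_2[[t]]$ by the elements
$[\x,i]=U^{-i}\x$, $i\geq0$, positive powers of $U$ being set to zero.

A periodic domain meets $\gamma$ algebraically $n_w-n_z$ times. Hence, after
rescaling $U$ and the generators by powers of $t$, the perturbed groups
\cite{JM} are
\[ HF^+(Y,\eta,\s)=H(CF^+\otimes\Lambda),\qquad
   HF^-(Y,\eta,\s)=H(C\otimes\Lambda[[U]]). \]
In particular $HF^-$ is the version completed in $U$.

\subsection{The Floer homology of the maximal fibre}\label{small}

Choose a gradient-like flow for $f$ with $\gamma$ as a closed orbit, whose
return map is the identity on a disc $B\subset\Sigma$ around
$w=\gamma\cap\Sigma$. The fibres $\Sigma$ and $R$ cut $Y$ into compression
bodies $Y_\alpha$ and $Y_\beta$, and the flow crosses $\Sigma$ from the first to
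the second. Their critical points determine two systems
$\ba=\alpha_1\cup\dots\cup\alpha_m$ and $\bb=\beta_1\cup\dots\cup\beta_m$ of
disjoint, homologically independent circles in $\Sigma\setminus B$.

As in \cite{Lek}, these circles are first wound so that no non-zero periodic
domain $E\geq0$ on $\Sigma$ has $n_w(E)=0$. For Corollary~\ref{untwisted} they
are also made weakly admissible: no such $E$ has
$\langle c_1(\s),[E]\rangle=0$.

A generator is an $m$--tuple $\x\subset\ba\cap\bb$ with one point on each
circle. It pairs the critical points of $f$ by flow lines. Removing the zeros of
the vector field along these lines defines a spin$^c$ structure $\s(\x)$. Let
$C'$ be the free $\Z_2[[t]]$--module on the generators with $\s(\x)=\s$, and put
\[ \partial'\x=\sum_\y\ \sum_{\mu(E)=1}\#\Mh(E)\,t^{n_w(E)}\,\y . \]
Here $\Mh(E)$ consists of the embedded holomorphic curves in
$\Sigma\times[0,1]\times\R$ with domain $E$, modulo translation; see
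Section~\ref{twist}. By definition
$QFH'(Y,f,\s;\Lambda)=H(C'\otimes\Lambda)$, and the version over $\Z_2$ is
obtained by setting $t=1$. That $(\partial')^2=0$ will come out of the proof.

\section{A wound Heegaard diagram for a broken fibration}\label{diagram}

\subsection{The diagram and its extremal generators}

Choose disjoint discs $\Delta_p,\Delta_q\subset B\setminus w$ with centres
$p,q$. Transfer to $Y_\alpha$ the flow tube of $\Delta_p$ in $Y_\beta$, and
transfer to $Y_\beta$ the flow tube of $\Delta_q$ in $Y_\alpha$. Both pieces
become handlebodies. Their common boundary is $F\cup\bar F$, where $F$ is
$\Sigma$ with the two discs removed and $\bar F$ is $R$ with the corresponding
discs removed. The halves meet along $\alpha_0=\partial\Delta_p$ and
$\beta_0=\partial\Delta_q$.

Present $R$ as the usual $4k$--gon, with the image of $p$ as centre and the
image of $q$ as vertex. The sides give arcs
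$\bar a_1,\dots,\bar a_{2k}\subset\bar F$ ending on $\beta_0$. The spokes from
the centre to the midpoints of the sides give arcs $\bar b_1,\dots,\bar b_{2k}$
ending on $\alpha_0$. Write $r_i=\bar a_i\cap\bar b_i$. These arcs cut $\bar F$
into $4k$ embedded hexagons, arranged cyclically around $\alpha_0$
(Figure~\ref{fig}). Let $H_0$ be the hexagon containing $z=\gamma\cap R$.

In general position we can flow $\bar a_i$ through $Y_\alpha$ to an arc
$a_i\subset F$, and $\bar b_i$ through $Y_\beta$ to an arc $b_i\subset F$. The
circles
\[ \alpha_0,\ \ba,\ a_i\cup\bar a_i\qquad\text{and}\qquad
   \beta_0,\ \bb,\ b_i\cup\bar b_i \]
bound complete disc systems in the two handlebodies. With $z$ and $w$ they form
a doubly pointed diagram $\cH_0$ for $(Y,\gamma)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\fill[black!10] (0,2)--(1.5,2) arc(180:270:.5)--(2,0)--(.5,0) arc(0:90:.5)--cycle;
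\foreach \ang in {0,90,180,270}{
  \begin{scope}[rotate=\ang]
  \draw (-1.5,2)--(1.5,2);
  \draw[dashed] (1.5,2) arc(180:270:.5);
  \draw[dashed] (0,.5)--(0,2);
  \end{scope}}
\draw (0,0) circle (.5);
\fill (0,2) circle (2.6pt); \fill (2,1.5) circle (2.6pt); \fill (.5,0) circle (2.6pt);
\draw[fill=white] (1.5,2) circle (2.6pt);
\draw[fill=white] (2,0) circle (2.6pt);
\draw[fill=white] (0,.5) circle (2.6pt);
\node at (1,1) {$H$}; \node at (0,0) {$\alpha_0$}; \node at (2.15,2.15) {$\beta_0$};
\node[above] at (0,2) {$r_1$}; \node[right] at (2,0) {$r_2$};
\node[above] at (-1,2) {$\bar a_1$}; \node[left] at (0,1.2) {$\bar b_1$};
\end{tikzpicture}
\caption{The surface $\bar F$ for $k=1$, with opposite sides identified. The
black and white dots are the two configurations joined by the hexagon $H$.}
\label{fig}
\end{figure}

A \emph{configuration} $\cc$ consists, for some $i$, of an end of $\bar a_i$, an
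end of $\bar b_i$, and the points $r_l$ with $l\neq i$. Configurations
correspond to quadrants at the points $r_i$. Each hexagon $H$ contains two
quadrants, and is a domain of index one from the configuration $\cc_H^+$ of one
to the configuration $\cc_H^-$ of the other. Thus every configuration is
$\cc_H^\pm$ for exactly one hexagon and one sign. Put $\cc_0=\cc_{H_0}^+$.

We have $\#\Mh(H)=1$, because a real rational function is determined up to scale
by three zeros and three poles that interlace; see also the appendix of
\cite{Ras}.

\begin{lemma}\label{generators}
The generators of $\cH_0$ with spin$^c$ structure in $\cS(Y|R)$ are the unions
$\x\cup\cc$, where $\x$ is a generator on $\Sigma$ and $\cc$ is a configuration.
Moreover $\s_z(\x\cup\cc_0)=\s(\x)$.
\end{lemma}

\begin{proof}
The periodic domain $F$ represents the fibre and has $e(F)=-2g$. By
\eqref{chern}, a generator $\mathbf X$ lies in $\cS(Y|R)$ exactly when
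$n_{\mathbf X}(F)=m+1$. Its points on $\alpha_0$ and $\beta_0$ contribute
$\frac12$ each, so the condition says that exactly $m$ points are interior to
$F$. These must occupy all the circles of $\ba$ and of $\bb$. The remaining
points then form a configuration.

The vector fields defining $\s_z(\x\cup\cc_0)$ and $\s(\x)$ can be taken to
agree outside a regular neighbourhood $V$ of $R\cup\gamma$, and inside $V$ they
depend only on the picture in $\bar F$. Their difference is therefore the image
of a class in $H_1(V)$ that is independent of $Y$ and $\x$. We test this class
on $Y=R\times S^1$, where $H_1(V)\cong H_1(Y)$ is torsion-free. It suffices to
show that $c_1(\s_z(\cc_0))$, like $c_1(TR)$, vanishes on every periodic domain
$P$ with $n_z=n_w=0$.

Here $F$ is the mirror image of $\bar F$, and mirror hexagons have equal
multiplicity in $P$. If $d$ is the sum of the multiplicities in $\bar F$, then
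$e(P)=-d$ and $\sum_l n_{r_l}(P)=d/2$. Let $0,d_2,d_3,d_4$ be the multiplicities
around the point $r_i$ omitted from $\cc_0$, starting with $H_0$. Then
$d_3=d_2+d_4$, so $n_{r_i}(P)=(d_2+d_4)/2$. The two points that replace $r_i$
contribute $d_2/2$ and $d_4/2$. Hence $e(P)+2n_{\cc_0}(P)=0$.
\end{proof}

\subsection{Winding}

Fix $N\geq1$. The flow identifies the complement of $\ba\cup\bigcup a_i$ in $F$
with a punctured polygon, so this complement is connected. The same holds for
$\bb\cup\bigcup b_i$. For each arc $h$ among the $a_i$ and $b_i$ we can
therefore find a simple loop in the interior of $F$ that passes through the
region of $w$, crosses $h$ once, and misses the other curves of the family of
$h$.

Take a thin annulus $(\R/\Z)\times[0,2\pi]$ around this loop, missing $w$. Let
$\psi_h$ be the shear $(x,y)\mapsto(x+N\sin y,\,y)$, smoothed at the boundary
and extended by the identity. Apply all the $\psi_{a_i}$ to the system of arcs
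$a_i$, and all the $\psi_{b_i}$ to the system of arcs $b_i$. Call the resulting
diagram $\cH_N$. This is an isotopy missing $z$ and $w$, and $\ba$, $\bb$ and
$\bar F$ do not move. So Lemma~\ref{generators} holds for $\cH_N$ as well.

For a domain $E$ on $\Sigma$, let $E^\circ$ be its restriction to $F$. If $E$
joins $\x$ to $\y$, then $E^\circ$ joins $\x\cup\cc$ to $\y\cup\cc$ for every
$\cc$. Removing the two discs lowers $e$ by $2n_w(E)$, and the points on
$\alpha_0$ and $\beta_0$ add the same amount to the index. Thus
$\mu(E^\circ)=\mu(E)$.

\begin{lemma}\label{domains}
Let $D\geq0$ be a domain in $\cH_N$ from $\x\cup\cc_H^+$ to $\y\cup\cc$, with
$n_w(D)<N$. Then either $D\geq H$, or else $\cc=\cc_H^+$ and $D=E^\circ$ for a
domain $E$ from $\x$ to $\y$. Furthermore, $\cH_N$ is admissible.
\end{lemma}

\begin{proof}
There are no corners on the interior of an arc $h\subset F$, so $h$ has a single
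coefficient $c_h$ in $\partial D$. In the original region of $w$, choose points
on the circles $y=\pi/2$ and $y=3\pi/2$ of the annulus of $h$, lying in no other
annulus. During the isotopy $h$ sweeps past these points $N$ times, in opposite
directions, and every other arc sweeps past them algebraically zero times. The
multiplicities of $D$ there are therefore $n_w(D)\pm Nc_h$, and so
\begin{equation}\label{key}
N|c_h|\leq n_w(D).
\end{equation}
Hence all $c_h$ vanish, and $D=E^\circ+\bar D$ for a domain $E$ from $\x$ to
$\y$ and a domain $\bar D\geq0$ from $\cc_H^+$ to $\cc$ supported in $\bar F$.

Let $v$ be the point of $\cc_H^+$ on $\alpha_0$. If $v\notin\cc$, then $\bar D$
has the same corner at $v$ as $H$ does. Its multiplicity on $H$ thus exceeds
that on the other hexagon at $v$ by one, and $\bar D\geq H$. If $v\in\cc$, then
$\bar D$ has no corner on $\alpha_0$, so consecutive hexagons have equal
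multiplicities and $\bar D$ is a multiple of $\bar F$. In that case either
$\bar D\geq H$, or $\bar D=0$ and $\cc=\cc_H^+$.

The same reasoning shows that a periodic domain $P\geq0$ with $n_z=n_w=0$ has
the form $E^\circ$ with $n_w(E)=0$. It vanishes by the assumption of
Section~\ref{small}.
\end{proof}

\subsection{Cancelling the hexagons}

Let $CF^+_N$ be the complex $CF^+$ of $\cH_N$ in the spin$^c$ structure $\s$,
reduced modulo $t^N$. Let $K$ be the span over $\Z_2[t]/t^N$ of the elements
$[\x\cup\cc_0,0]$ with $\s(\x)=\s$.

\begin{proposition}\label{cancel}
The submodule $K$ is a subcomplex, and its differential counts only domains of
the form $E^\circ$. The inclusion $K\subset CF^+_N$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
A domain counted in $\partial[\x\cup\cc_0,0]$ has $n_z=0$, so it does not
contain $H_0$. The first statement now follows from Lemma~\ref{domains}.

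On $Q=CF^+_N/K$ the map $U$ is surjective and locally nilpotent. It is therefore
enough to prove that $\ker(U|_Q)$ is acyclic, for then $U$ is both bijective and
locally nilpotent on $H(Q)$. This kernel is free of finite rank over
$\Z_2[t]/t^N$, so we may set $t=0$. A basis is given by those of the pairs
\[ v^+_{\x,H}=[\x\cup\cc_H^+,\,n_z(H)],\qquad v^-_{\x,H}=[\x\cup\cc_H^-,\,0] \]
that lie in $\s$.

Consider the square block of $\partial$ from the $v^+$ to the $v^-$. A domain
$D$ counted from $v^+_{\x,H}$ to $v^-_{\y,H'}$ has $n_z(D)=n_z(H)$, and
$D\geq H$ by Lemma~\ref{domains}. The domain $D=H$ contributes $1$ on the
diagonal. For any other $D$, the difference $D-H$ is a non-zero, non-negative
domain from $\x\cup\cc_H^-$ to $\y\cup\cc_{H'}^-$ with $\mu=n_z=n_w=0$. A cycle
of such domains would sum to a periodic domain forbidden by admissibility. So
the block is unitriangular for a suitable ordering of the pairs. The rank of
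$\partial$ is then at least half the dimension of the complex, which is
therefore acyclic.
\end{proof}

\section{Proof of the isomorphism}\label{iso}

\subsection{Almost complex structures without bubbles}\label{twist}

Write $\D=[0,1]\times\R$, with coordinates $(s,\tau)$. Choose a path of closed
1--forms $\theta_s$ on $\Sigma$, constant near $s=0$ and $s=1$, such that:
\begin{itemize}
\item each $\theta_s$ is non-exact, and vanishes on $B$ and near $\ba\cap\bb$;
\item $\theta_0$ vanishes near $\bb$, and has non-zero period on every loop
homologically independent of $\bb$;
\item $\theta_1$ has the same two properties with respect to $\ba$.
\end{itemize}
To find one, take generic classes annihilating $\bb$ and $\ba$, join them in
$H^1(\Sigma;\R)\setminus0$, and correct their representatives by exact forms.

Let $j_s$ be a path of complex structures on $\Sigma$, constant on $B$. Define
$J$ on $\Sigma\times\D$ by declaring its $(1,0)$--forms to be spanned by those
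of $j_s$ together with
\begin{equation}\label{J}
ds+i\,(d\tau+\theta_s).
\end{equation}
Then $J$ is translation invariant, satisfies $J\partial_s=\partial_\tau$, and is
tamed by $ds\wedge d\tau$ plus a large area form on $\Sigma$. The strips
$\{x\}\times\D$ are holomorphic, so domains of curves are non-negative. The
twist is in the spirit of Lee's deformation of a complex structure by a
holomorphic 2--form \cite{Lee}.

In the next lemma, $a$ is any circle disjoint from $\ba$ and homologically
independent of it, and $b$ is such a circle for $\bb$. Curves have finite
energy, and their punctures converge to chords $\{x\}\times[0,1]$.

\begin{lemma}\label{max}
Let $S\to\Sigma\times\D$ be a non-constant connected $J$--holomorphic curve,
with possibly empty boundary on $(\ba\cup a)\times\{1\}\times\R$ and
$(\bb\cup b)\times\{0\}\times\R$. Then $s$ is not constant on $S$, and $0<s<1$
in the interior. The form $d\tau+\theta_s$ is strictly positive along
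$\partial S$ where $s=1$, and strictly negative where $s=0$. In particular $S$
is not closed, and no boundary circle of $S$ maps to $\ba$ or $\bb$.
\end{lemma}

\begin{proof}
On $S$ we have $*ds=d\tau+\theta_s$, and hence $d{*ds}=ds\wedge\dot\theta_s$.
This elliptic equation for $s$ has no term of order zero. All the assertions
follow from the strong maximum principle and Hopf's boundary lemma, once we
know that $s$ is not constant.

Suppose it is. Then $S$ has no punctures, so it is compact, and
$\theta_s=-d\tau$ is exact on $S$. The projection to $\Sigma$ is non-constant,
and its boundary lies on a single homologically independent system. It therefore
covers $\Sigma$ with a constant degree $d>0$. Choose a generic loop $\ell$ that
misses the image of $\partial S$ and has $\int_\ell\theta_s\neq0$. If $S$ has
boundary, a push-off of $b$ or of $a$ will do. The preimage of $\ell$ is a cycle
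in $S$ on which $\theta_s$ integrates to $d\int_\ell\theta_s\neq0$, a
contradiction.
\end{proof}

Like the structures used in \cite{Lek}, $J$ preserves a plane field on
$\Sigma\times[0,1]$ as in axiom (J5$'$) of \cite{Lip}. The tangency requirements
in that axiom keep curves away from $s=0,1$ and make their boundary arcs
monotone. For $J$, Lemma~\ref{max} supplies both facts, and shows in addition
that there are no closed components or boundary degenerations.

We may thus use the standard theory of curves with boundary on $\ba$ and $\bb$
(\cite[Sections 3, 4 and 7]{Lip}, \cite[Chapter 5]{LOT}), in the following form.
For generic $j_s$ these curves are regular. A curve with source $S$, domain $E$
and $m$ negative ends has index
\begin{equation}\label{index}
m-\chi(S)+2e(E)\leq\mu(E),
\end{equation}
with equality exactly when it is embedded. A curve with $E\neq0$ has index at
least one, and $\Mh(E)$ is finite when $\mu(E)=1$.

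Fix such a $J$. By Sard's theorem we may assume that $p$ and $q$ are regular
values of the projection to $\Sigma$ of every curve of index one.

\subsection{Filling the two holes}

Let $a=a_i$ and $b=b_i$ be the two arcs of $\cH_N$ with an end in $\cc_0$.
Take holomorphic coordinates $\zeta$ centred at $p$ and at $q$. We arrange that
$\Delta_p$ and $\Delta_q$ are the discs $|\zeta|\leq\eps$, that $b$ and $a$ run
along the real axes near them, and that $\cc_0$ contains the two points
$\zeta=\eps$. Changing $\eps$ does not change the diagram up to diffeomorphism.
Restricting $J$ therefore gives a family of structures $J_\eps$ over $F$, in
which two necks grow long as $\eps\to0$. Extend them over $\bar F$ with
$\theta_s=0$. Closed up through $q$ and $p$, the arcs $a$ and $b$ become circles
as in Lemma~\ref{max}.

The geometry at each hole is that of a quasi-stabilization \cite{MO,Zem}. The
next proposition uses the same gluing and the same model curves as \cite{Lek}.

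\begin{proposition}\label{neck}
Let $E\neq0$ be a domain on $\Sigma$ from $\x$ to $\y$ with $\mu(E)\leq1$. For
all small $\eps$, the $J_\eps$--curves from $\x\cup\cc_0$ to $\y\cup\cc_0$ with
domain $E^\circ$ are regular and, modulo translation, in bijection with
$\Mh(E)$.
\end{proposition}

\begin{proof}
Such a curve contains the trivial strips at the points $r_l$ of $\cc_0$, which
we discard. The rest lies over $F$, and has boundary on $\ba,\alpha_0,a$ and
$\bb,\beta_0,b$.

Take a sequence of these curves with $\eps\to0$. By compactness under neck
stretching (\cite{BEHWZ}; see \cite{LOT,MO} for necks crossed by arcs), a
subsequence converges to a broken curve with three parts. The first lies over
$\Sigma$, has boundary on $\ba\cup a$ and $\bb\cup b$, and has total domain $E$.
The other two lie over the \emph{caps} $\{|\zeta/\eps|\geq1\}\cup\{\infty\}$ at
$p$ and $q$. Components in the necks have constant projection to $\D$. Hence the
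first part meets $\{p\}\times\D$ at the same points of $\D$, with multiplicity,
as the corresponding cap part meets $\{\infty\}\times\D$, and likewise for $q$.

\medskip\noindent
\emph{Step 1: the part over $\Sigma$.} We show that it has no boundary on $b$;
the argument for $a$ is symmetric. A non-compact boundary component runs between
a negative and a positive end of its level. The lowest end $\x$ has no point on
$b$, so by induction on the levels every boundary component on $b$ is a circle.
By Lemma~\ref{max}, the integral of $\theta_0$ over each such circle on a
non-constant component is strictly negative. But $b$ has coefficient zero in
$\partial E$, so these integrals add up to zero. Hence there are no such
circles.

By Lemma~\ref{max} there are no non-constant compact components either. Each
level is thus a curve for $(\Sigma,\ba,\bb)$. Since $\mu(E)\leq1$, there is
exactly one non-trivial level $u$, and $u\in\Mh(E)$ with $\mu(E)=1$. It meets
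$\{p\}\times\D$ transversally at $n=n_w(E)$ distinct interior points, and
likewise $\{q\}\times\D$.

\medskip\noindent
\emph{Step 2: the caps.} A component over the cap at $p$ that covers the cap and
is constant in $\D$ would meet $\{\infty\}\times\D$ over $\partial\D$, which
Step 1 forbids. So each level is the graph of a meromorphic function
$G=\zeta/\eps$ on $\D$. This function has $|G|\geq1$, satisfies $|G|=1$ on $s=1$
and $G>0$ on $s=0$, and tends to $1$ at both ends. Its poles are simple and
prescribed by the part over $\Sigma$.

There is exactly one such function. Map $\D$ to the first quadrant by
$\omega=e^{i\pi(s+i\tau)/2}$. If the poles are $\omega_1,\dots,\omega_n$, then
\[ G=\prod_{j=1}^n\frac{(\omega+\omega_j)(\omega+\bar\omega_j)}
                       {(\omega-\omega_j)(\omega-\bar\omega_j)} \]
is a solution. The logarithm of a ratio of two solutions is bounded and
holomorphic, real on one side of $\D$ and imaginary on the other. By reflection
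and Liouville's theorem it is zero. In particular, levels without poles are
trivial. The linearized problem with the poles fixed has index zero and is this
same boundary value problem, so it is invertible. The cap at $q$ is treated by
exchanging the two sides of $\D$.

\medskip\noindent
\emph{Step 3: gluing.} Applying \eqref{index} to $E$ and to $E^\circ$ shows that
the sources in our sequence have the Euler characteristic of the source of $u$
joined to two discs by $2n$ tubes. The limit therefore has no further nodes or
components. It consists of $u$ and its two cap curves, and has no boundary in
the necks.

The gluing theorem (\cite[Appendix A]{Lip}, \cite[Theorem 5.1]{OS3}) concerns
regular curves that meet the necks transversally at interior points, with
matching conditions that are cut out transversally. It says that an isolated
matched configuration has exactly one nearby holomorphic curve for each small
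$\eps$, up to translation, and that this curve is regular. By Step 2 it applies
to every $u\in\Mh(E)$, and the glued curves are embedded by \eqref{index}. By
the compactness just established, there are no other curves when $\eps$ is
small.
\end{proof}

\subsection{The passage to Novikov coefficients}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $N$. Only finitely many domains $E\geq0$ have $n_w(E)<N$, so one small
$\eps$ serves for all of them in Proposition~\ref{neck}. Thus $K$, computed with
$J_\eps$, is $C'/t^N$.

The homotopy type of $K$ is the same for $J_\eps$ as for a standard structure,
by the usual continuation argument restricted to the domains $E^\circ$ with
$n_w<N$. Indeed, Lemma~\ref{domains} shows that these break only into domains of
the same kind, and no bubbles occur because they miss $z$. We interpolate
through forms $\rho(\tau)\theta_s$, with $\rho$ a cut-off function, for which
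the equation for $s$ still has no term of order zero.

It follows that $(\partial')^2=0$ modulo $t^N$ for all $N$, so $C'$ is a
complex. By Proposition~\ref{cancel},
\[ H(CF^+_N)\cong H(C'/t^N), \]
and $U$ acts as zero on this group because $UK=0$. The kernel of the surjection
$U^i:CF_N^+\to CF_N^+$ is $C/(U^i,t^N)$. The long exact sequence therefore gives
\begin{equation}\label{count}
\dim_{\Z_2}H\big(C/(U^i,t^N)\big)=2\dim_{\Z_2}H(C'/t^N)\qquad(i\geq1).
\end{equation}

All the diagrams $\cH_N$ are admissible and isotopic away from $z$ and $w$, so
in \eqref{count} we may use one complex $C$ for all $N$. For a free complex $A$
of finite rank over $\Z_2[[t]]$, the Smith normal form shows that
$\frac1N\dim_{\Z_2}H(A/t^N)$ tends to $\dim_\Lambda H(A\otimes\Lambda)$.
Dividing \eqref{count} by $N$ and letting $N\to\infty$, we obtain
\[ \dim_\Lambda H\big((C/U^i)\otimes\Lambda\big)
   =2\dim_\Lambda QFH'(Y,f,\s;\Lambda)\qquad(i\geq1). \]

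Up to acyclic summands, $C\otimes\Lambda[[U]]$ is a sum of $\nu$ copies of
$\Lambda[[U]]$ with zero differential and of complexes
$U^{d_j}:\Lambda[[U]]\to\Lambda[[U]]$, where $1\leq j\leq r$ and $d_j\geq1$. The
left side above is then $\nu i+2\sum_j\min(i,d_j)$. It has the same value for
$i=1$ and $i=2$, so $\nu=0$ and every $d_j=1$. Hence $HF^+$ and $HF^-$ are both
$\Lambda^r$ with trivial $U$--action, and $r=\dim_\Lambda QFH'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{untwisted}]
We claim that there is an $N_0$ with the following property. For $N\geq N_0$,
every domain $D\geq0$ of $\cH_N$ in the spin$^c$ structure $\s$, periodic or
not, with $n_z\leq1$ and $|\mu|\leq2$, has $n_w<N_0$.

Otherwise there is a sequence of such domains with $N\to\infty$ and
$n_w\to\infty$. Undoing the winding turns them into domains of $\cH_0$ with the
same $\mu$, $n_z$, $n_w$ and $c_h$. These are non-negative, since every region
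of $\cH_0$ has a point outside the thin annuli. Divide each by its largest
multiplicity and pass to a limit. We obtain a non-zero real periodic domain
$P\geq0$ with $n_z=\mu=0$, and with all $c_h=0$ by \eqref{key}. As in
Lemma~\ref{domains}, $P=E^\circ$. Since the conditions on $E$ are rational, this
contradicts the weak admissibility of the diagram on $\Sigma$.

Take $N=N_0$. Applied to the multiples of a periodic domain, the claim shows
that $\cH_N$ is weakly admissible for $\s$. It also shows that
Lemma~\ref{domains} applies to every domain used in Proposition~\ref{cancel} and
in the continuation argument, even when $t=1$. Both arguments therefore hold
over $\Z_2$ with $t=1$. The cycles in Proposition~\ref{cancel} are now excluded
by weak admissibility, as they have $\mu=n_z=0$. With Proposition~\ref{neck} we
conclude that $HF^+(Y,\s;\Z_2)\cong H(K)\cong QFH'(Y,f,\s;\Z_2)$.
\end{proof}

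\section{Discussion: the hypotheses and the choice of $J$}\label{discussion}

The condition $k\geq1$, which is implicit in \cite{Lek}, cannot be dropped. For
the product fibration of $S^2\times S^1$ one has $QFH'=\Lambda$, while the
perturbed group $HF^+$ vanishes. The class of $\eta$ is tied to $\gamma$ because
$\partial'$ is weighted by $n_w$. This is the perturbation for which the
isomorphism is established in \cite[Section 3]{Lek}.

The twist \eqref{J} serves only to exclude compact components, in the definition
of $C'$ and in Step 1 of Proposition~\ref{neck}. For a structure of type
(J5$'$), the function $s$ is harmonic near $s=0,1$, so the rest of
Lemma~\ref{max} holds for all non-compact components. Our argument thus applies
to any regular structure of that type for which compact components do not appear
in the limits. This is the purpose of the pinched structures of \cite{Lek}, and
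we do not reprove it for them. Under (J5$'$) the fibres near $s=0,1$ are
themselves holomorphic, so excluding them requires a further rescaling analysis.
The twist removes those fibres altogether.

\end{document}
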